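\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Amplitude correlations bound the dimension density of phase
and defect turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For the complex Ginzburg-Landau equation on a ring of any length $L$,
we prove that the Lyapunov dimension of every statistically stationary
state, with or without defects, is at most a constant times
$1+L(\epsilon+\sigma)^{1/2}$. Here $\epsilon$ is the distance from the
Newell line and $\sigma$ measures the deviation of the amplitude from
one. This bound is optimal. We also prove that the amplitude
correlation length equals $(\epsilon+\sigma)^{-1/2}$ up to constants
and powers of a one-point moment ratio, and we find its exact
asymptotic value in weak turbulence. The relation between dimension and
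amplitude correlations observed by Egolf and Greenside thus holds as an
inequality for each state, and as a two-sided estimate for the largest
dimension compatible with its amplitude fluctuations.
\end{abstract}

\maketitle

Sustained chaos in a large homogeneous system is expected to have a
fractal dimension proportional to the volume \cite{Ruelle,Cross}. The
constant of proportionality, the dimension density $\delta$, is computed
from a long list of Lyapunov exponents and is beyond the reach of most
experiments. Equal-time statistics of a single field are much easier to
record. One would therefore like to know what such statistics imply
about $\delta$.

Striking evidence on this question was obtained by Egolf and Greenside
\cite{EG}, who simulated the complex Ginzburg-Landau equation
\begin{equation}
 u_t=u+(1+ic_1)u_{xx}-(1-ic_3)|u|^2u \label{cgl}
\end{equation}
for a field $u=\rho e^{i\phi}$ of period $L$. Beyond the Newell line,
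where $\epsilon=c_1c_3-1$ becomes positive, one observes first phase
turbulence, in which $\rho$ stays near one, and then defect turbulence,
in which $u$ has space-time zeros \cite{Shraiman}. For $c_1=3.5$,
Ref.~\cite{EG} found a crossover between the two. Throughout this range
$1/\delta$ was proportional to the correlation length of the amplitude,
although not to that of the phase (see also Ref.~\cite{Nature}). Near
the Newell line the data gave $\delta\propto\epsilon^{1/2}$ and an
amplitude variance proportional to $\epsilon^4$, as suggested by the
formal reduction to the Kuramoto-Sivashinsky (KS) equation
\cite{Kuramoto}.

Later simulations have tied the onset of defects to modulated waves
\cite{Brusch} and have examined the Lyapunov modes of both regimes
\cite{Takeuchi}. To our knowledge, however, no relation between $\delta$
and amplitude correlations has been proved. The rigorous dimension
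estimates for Eq.~(\ref{cgl}) are of order $L$ and concern the whole
attractor \cite{dimension,CE}. Their prefactor cannot vanish with
$\epsilon$, because the attractor contains $u=0$ with about $2L/\pi$
unstable directions. For the KS equation there are bounds on averaged
derivatives that lose only logarithms of $L$ \cite{Otto}, and this loss
was recently removed \cite{IKX}. These bounds do not transfer directly
to Eq.~(\ref{cgl}). Van Baalen's justification of the reduction
\cite{vanBaalen} needs $c_1^2<1/2$, prepared data and
$L=O(\epsilon^{-37/64})$, and in larger systems rare defects may leave
the phase undefined.

We show below that the relation can be obtained from Eq.~(\ref{cgl})
itself, with no restriction on $L$ and no assumption about defects. Fix
$c_1>0$ and $\bar c$, and let $1/c_1<c_3\le\bar c$. Positive constants
$C,c$, and those implied by $\lesssim$, $\gtrsim$ and $O(\cdot)$, depend
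only on $c_1$ and $\bar c$. A \emph{state} is any invariant probability
measure of Eq.~(\ref{cgl}). Brackets denote the average over the state
and over $x$, and $\|f\|_p=\av{|f|^p}^{1/p}$. Let $\Lambda_N$ be the sum
of the first $N$ Lyapunov exponents and $D=\delta L$ the Lyapunov
dimension \cite{lyap-defn}. From the amplitude and its covariance
function $\mathcal C(x)$ we form
\begin{equation}
 \sigma=\|1-\rho\|_6,\quad \omega=\|(\rho-1)_+\|_2,\quad
 F=\frac\sigma\omega,\quad
 \xi_\rho^2=\frac{\mathcal C(0)}{\av{\rho_x^2}},\quad S=\epsilon+\sigma .
\end{equation}
Thus $\xi_\rho$ is the correlation length given by the curvature of
$\mathcal C$ at the origin \cite{xi-defn}. The ratio $F\ge1$ is large
when the deviations from $\rho=1$ are intermittent or mostly negative.
For Gaussian fluctuations about $\rho=1$, of any size, $F\approx2.2$.

Our first result is that \emph{every state satisfies}
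\begin{equation}
 \Lambda_N\le S^2\bigl[C(1+L\sqrt S)-cN\bigr]\quad(N\ge1),
 \qquad D\lesssim1+L\sqrt S . \label{R1}
\end{equation}
\emph{The dimension bound is attained, up to a constant, by a plane wave
on the same ring whose $\sigma$ is no larger.} Our second result is that
\emph{every state with $\omega>0$ satisfies}
\begin{equation}
 \omega\lesssim S^2,\qquad
 F^{-3}\sqrt S\lesssim 1/\xi_\rho\lesssim F\sqrt S . \label{R2}
\end{equation}
Let $D_{\max}$ be the supremum of $D$ over all states whose $\sigma$
does not exceed that of the given one. The two results together give
\begin{equation}
 D\le D_{\max},\qquad
 1+\frac{L}{F\xi_\rho}\;\lesssim\; D_{\max}\;\lesssim\;
 1+\frac{F^3L}{\xi_\rho}. \label{main}
\end{equation}
The bound $\omega\lesssim S^2$ also implies a gap: either
$\sigma\lesssim F\epsilon^2$ or $\sigma\gtrsim1/F$. For bounded $F$, the
first alternative gives the observed laws $\epsilon^4$ and
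$\epsilon^{1/2}$ as upper bounds. Our third result fixes the constant in
the correlation length. \emph{Along any sequence of states, on rings of
any lengths, with $\epsilon\to0$, $\sigma\to0$, $F$ bounded and
$1-\av\rho=o(\sigma)$,}
\begin{equation}
 \frac1{\xi_\rho}=(1+o(1))
 \left(\frac{2\epsilon}{c_1^2(1+c_3^2)}\right)^{1/2}. \label{R3}
\end{equation}
In this limit the numerically based KS formula for $\delta$, Eq.~(5) of
Ref.~\cite{EG}, reads simply $\delta=0.230/\xi_\rho$.

The only property of the attractor that the proofs require is that $u$
and each of its derivatives are bounded on it, uniformly in $L$ and
$c_3$ \cite{bounds}. Every state is carried by the attractor. Hence
$S\lesssim1$, and averages of $x$- and $t$-derivatives vanish. If a
field $V$ built from $u$ obeys $V_t=(1+ic_1)V_{xx}+h$, stationarity
gives
\begin{equation}
 \|V_x\|_p\lesssim\|V\|_p+\|h\|_p,\qquad \|V_{xx}\|_2\le\|h\|_2 .
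 \label{smooth}
\end{equation}
The first inequality follows from Duhamel's formula over a unit time,
since the $x$-derivative of the complex heat kernel has $L^1$ norm
$O(t^{-1/2})$. The second follows on multiplying by $\bar V_{xx}$.
Taylor's formula and stationarity also give Landau's inequality
$\|V'\|_p^2\le4\|V\|_p\|V''\|_p$, for derivatives in either $x$ or $t$.

We begin by showing that the amplitude controls the gradient of the full
field. With $m=\rho^2$ and $j=\operatorname{Im}(\bar uu_x)$,
Eq.~(\ref{cgl}) gives
\begin{equation}
 m_t=2m(1-m)+m_{xx}-2|u_x|^2-2c_1j_x . \label{mass}
\end{equation}
Put $X=\|u_x\|_{12}^2$. Applying Eq.~(\ref{smooth}) to
$u_x,u_{xx},\dots$ in turn shows that
$\|\partial_x^nu\|_{12}^2\lesssim X$ for each fixed $n\ge1$. Multiply
Eq.~(\ref{mass}) by $j^{10}$ and average. The last term drops out, and
H\"older's inequality gives
\[
 2\av{|u_x|^2j^{10}}=\av{(1-m)(2m-\partial_t-\partial_x^2)j^{10}}
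 \lesssim\sigma X^5,
\]
because each term of $j,j_x,j_{xx},j_t$ contains an $x$-derivative of
$u$. Thus $\av{j^{12}}\lesssim\sigma X^5$. Likewise
$\av{m_x^{12}}=11\av{(1-m)m_x^{10}m_{xx}}\lesssim\sigma X^5$. The
identity $|u_x|^2=j^2+m_x^2/4+(1-m)|u_x|^2$ now yields
$X^6\lesssim\sigma X^5+\sigma^6$, so
\begin{equation}
 \|\partial_x^nu\|_{12}\lesssim\sigma^{1/2}\qquad(n\ge1). \label{grad}
\end{equation}

Next we introduce polar variables that remain smooth at defects. Let
$s=(1+c_3^2)^{1/2}$, $\gamma=c_1s$ and $b=c_1+c_3$. Give a complex
number $z$ the real coordinates
$[z]=(s\operatorname{Re}z,\ \operatorname{Im}z+c_3\operatorname{Re}z)$.
Then $[1-ic_3]=(s,0)$, and multiplication by $1+ic_1$ has the matrix
\[
 A=\begin{pmatrix}2+\epsilon&-\gamma\\ \gamma&-\epsilon\end{pmatrix}.
\]
Choose a smooth cutoff $\chi(m)$ that is zero for $m\le1/4$ and one for
$m\ge1/2$, and define
\[
 Y=(y,K)=[\chi(m)u_x/u],\qquad
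 R=\frac s2\int_1^m\chi(m')\frac{dm'}{m'} .
\]
Then $R_x=y$. Outside the set $B=\{m\le1/2\}$ we have $R=s\ln\rho$, and
$K$ is the gradient of the isochron phase $\phi+c_3\ln\rho$
\cite{Kuramoto}. By Chebyshev's inequality $\av{1_B}\lesssim\sigma^6$.
We write $O_B$ for a term that vanishes outside $B$ and is bounded
together with each of its derivatives. Dividing Eq.~(\ref{cgl}) by $u$
outside $B$, we obtain
\begin{align}
 R_t&=(2+\epsilon)y_x-\gamma K_x+s(1-m)+Q_1+O_B, \label{Req}\\
 Y_t&=AY_{xx}-2(y,0)+f,\qquad f=GY_x+2(1-m)(y,0)+O_B. \label{Yeq}
\end{align}
Here $Q=(Q_1,Q_2)$ is the quadratic map $Q([z])=[(1+ic_1)z^2]$ evaluated
at $Y$, and $G=Q'(Y)$ is linear in $Y$. Note that $Q_2=-bK^2+g$ with
$|g|\lesssim|Y||y|$.

These equations improve Eq.~(\ref{grad}) to
\begin{equation}
 \|R\|_6+\|y\|_6+\|Y_x\|_6+\|Y_{xx}\|_6\lesssim\sigma . \label{six}
\end{equation}
To see this, let $X_1=\|Y_x\|_6+\sigma$. Eq.~(\ref{grad}) gives
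$\|\partial_x^nf\|_6\lesssim\sigma$. Applying Eq.~(\ref{smooth}) to the
derivatives of Eq.~(\ref{Yeq}) then bounds $\|\partial_x^nY_x\|_6$ and
$\|Y_{xt}\|_6$ by $O(X_1)$. Eq.~(\ref{Req}) gives
$\|R_t\|_6\lesssim X_1$. Its time derivative gives
$\|R_{tt}\|_6\lesssim X_1$, since $sm_t=2mR_t+O_B$ and
$\|\partial_tQ_1\|_6\lesssim\sigma$. Because $\|R\|_6\lesssim\sigma$,
Landau's inequality, used once in $t$ and iterated in $x$, yields
$\|R_t\|_6+\|R_{xx}\|_6\lesssim(\sigma X_1)^{1/2}$. Solving
Eq.~(\ref{Req}) for $K_x$ shows that
$X_1\lesssim(\sigma X_1)^{1/2}+\sigma$, so $X_1\lesssim\sigma$. One more
use of Landau's inequality bounds $y=R_x$.

Now multiply Eq.~(\ref{Yeq}) by $Y$ and average. After integration by
parts, $\av{Y\cdot GY_x}=-\av{Y_x\cdot Q}$ is a linear combination of
$\av{yKK_x}$ and $\av{yKy_x}$. We therefore have the sum rule
\begin{equation}
 2\|y\|_2^2+(2+\epsilon)\|y_x\|_2^2
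 =\epsilon\|K_x\|_2^2+O(\|y\|_2E+\sigma^6), \label{sum}
\end{equation}
where $E=\|\,|Y||Y_x|\,\|_2+\|(1-m)y\|_2$.
Eqs.~(\ref{smooth}), (\ref{grad}) and (\ref{six}) give
\begin{equation}
 \|f\|_2\lesssim E+\sigma^3,\qquad
 \|Y_{xx}\|_2\lesssim\|y\|_2+E+\sigma^3,\qquad E\lesssim\sigma^{3/2}.
 \label{E}
\end{equation}
Apart from $KK_x$, each product in $E$ is $y$ or $y_x$ times one of the
bounded factors $K_x$, $Y$, $1-m$. Such a factor exceeds a given
$\eta>0$ in modulus with probability at most $C_\eta\sigma^6$. Hence
$E\lesssim\|KK_x\|_2+\eta(\|y\|_2+\|y_x\|_2)+C_\eta\sigma^3$. For a
small fixed $\eta$, Eqs.~(\ref{sum}) and (\ref{E}) imply
\begin{equation}
 \|y\|_2^2+\|y_x\|_2^2+\|Y_{xx}\|_2^2\lesssim\Pi,\qquad
 \Pi=S^5+\av{(\epsilon+K^2)K_x^2}. \label{Pi}
\end{equation}

To close this estimate we use the steepening caused by the term $-bK^2$
in $Q_2$. We claim that
\begin{equation}
 \operatorname{Prob}(|K_x|>2\tau)\lesssim\Pi\,\tau^{-5/2}
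 \qquad(\tau\ge S^2). \label{tail}
\end{equation}
The proof tests the equation for a smoothed slope with an even function
of that slope, as Ingimarson, Kukavica and Xu did for the KS equation
\cite{IKX}. Here the test function saturates and the smoothing length
depends on $\tau$, which accommodates both the defects and the term $g$.

Since $K_x$ is bounded, we may assume $\tau\lesssim1$. Put
$\ell=\tau^{-1/4}$, so that $1\lesssim\ell\le S^{-1/2}$. In this
argument an overline denotes convolution with $\kappa(a/\ell)/\ell$,
where $\kappa$ is a fixed smooth even probability density supported in
$[-1,1]$. Let $W=\overline{K_x}$. For $|a|\le\ell$, Taylor's formula and
Eq.~(\ref{Pi}) give
\begin{equation}
 \|K_x(\cdot-a)-W\|_2\lesssim\ell\,\Pi^{1/2},\qquad
 \|K(\cdot-a)-\overline K+aW\|_2\lesssim\ell^2\Pi^{1/2}. \label{taylor}
\end{equation}
Inserting these expansions in the convolution, we find
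\[
 \overline{KK_{xx}+K_x^2}=\overline KW_x+W^2+WJ_x+e,\qquad
 J=-\int\frac a\ell\,\kappa\Bigl(\frac a\ell\Bigr)K_x(\cdot-a)\,da ,
\]
with $\|e\|_1\lesssim\ell^2\Pi$. Since $\kappa$ is even,
$\|J\|_2\lesssim\ell^2\Pi^{1/2}$. The second component of
Eq.~(\ref{Yeq}) now gives
\begin{equation}
 W_t+2b(\overline KW_x+W^2)=-2b(WJ_x+e)
 +\partial_x\overline{(\gamma y_{xx}-\epsilon K_{xx}+g_x+O_B)} .
 \label{Weq}
\end{equation}
Multiply by $\Phi'(W)$, where $\Phi(W)=W^3/(\tau^2+W^2)$, and average.
The left side becomes
\[
 2b\av{W^2\Phi'-W\Phi}
 =4b\,\tau^2\Bigl\langle\frac{W^4}{(\tau^2+W^2)^2}\Bigr\rangle
 \ge b\,\tau^2\operatorname{Prob}(|W|>\tau).
\]

Every term on the right is $O(\ell^2\Pi)$. To check this, use
$|\Phi'|+|W\Phi''|+\tau|\Phi''|\lesssim1$ and
$\|W_x\|_2\lesssim\Pi^{1/2}$. The terms $e$ and $O_B$ are immediate, and
$\av{W\Phi'J_x}=-\av{(W\Phi')'W_xJ}$ has the stated size. Split
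$g=g_1+g_2$ according to whether $|Y|\le1/\ell$ or not. Since
$\epsilon\le\ell^{-2}$,
\[
 \|\gamma\overline y_{xx}-\epsilon\overline K_{xx}
   +\partial_x\overline{g_1}\|_2\lesssim\ell^{-2}\Pi^{1/2}.
\]
After one integration by parts these terms contribute
$O(\tau^{-1}\ell^{-2}\Pi)=O(\ell^2\Pi)$. Finally, Eq.~(\ref{grad}) and
$\ell\sigma^3\le S^{5/2}$ give
\[
 \|\partial_x^2\overline{g_2}\|_1\lesssim\ell^{-2}\|g_2\|_1
 \lesssim\ell^{-2}\|y\|_2\,\av{\ell^{10}|Y|^{12}}^{1/2}
 \lesssim\ell^3\sigma^3\Pi^{1/2}\le\ell^2\Pi .
\]
Thus $\operatorname{Prob}(|W|>\tau)\lesssim\ell^2\Pi/\tau^2$. By
Eq.~(\ref{taylor}) the same bound holds for $K_x-W$, which proves
Eq.~(\ref{tail}).

Integrating Eq.~(\ref{tail}) over $\tau\ge\Pi^{2/5}\ge S^2$ gives
$\|K_x\|_{12/5}\lesssim\Pi^{2/5}$. By H\"older's inequality,
\[
 \Pi\le S^5+\|\epsilon+K^2\|_6\|K_x\|_{12/5}^2\le S^5+CS\,\Pi^{4/5}.
\]
Hence $\Pi\lesssim S^5$, and every state obeys
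\begin{equation}
 \|y\|_2+\|Y_x\|_2\lesssim S^2 . \label{key}
\end{equation}

We now turn to the Lyapunov exponents. A tangent vector obeys
\[
 v_t=v+(1+ic_1)v_{xx}-(1-ic_3)(2mv+u^2\bar v).
\]
In its usual norm $v$ can grow transiently at a rate of order one, so we
construct a norm adapted to $u$. Set
\[
 w=\chi v/u,\qquad Z=(P,\psi)=[w],\qquad v_B=(1-\chi)v,\qquad U=(Z,v_B).
\]
Then $v=uw+v_B$, and
\begin{align*}
 Z_t&=AZ_{xx}-2(P,0)+\{GZ_x+2(1-m)(P,0)+e_1\},\\
 \partial_tv_B&=(1+ic_1)\partial_x^2v_B-v_B+\{e_2\}.
\end{align*}
The errors $e_1,e_2$ vanish outside $B$. They contain no second
derivatives of $v$, because $w$ and $v_B$ are smooth complex multiples
of $v$. Thus $|e_1|+|e_2|\lesssim1_B(|U|+|U_x|)$.

Let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and real inner product
of $L^2(0,L)$ at a fixed time. Let $M$ be the Fourier multiplier
$iq/(1+iq)$, write $\tilde U=MU$, and put $T(q)=q^4/(1+q^2)$. Then
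$U_x=\tilde U+\tilde U_x$ and $\|\tilde U_x\|^2=(U,TU)$. For a small
constant $\nu>0$ define
\[
 \mathcal N(v)=\|U\|^2+\nu\|\tilde w\|^2=(U,HU),\qquad
 \Delta=\|P\|_{H^1}^2+\|v_B\|_{H^1}^2+\|\tilde U_x\|^2 .
\]
The matrix multiplier $H$ satisfies $1\le H\le C$, and $\mathcal N(v)$
is uniformly equivalent to $\|v\|^2$. The terms outside the braces
contribute
\[
 -2\|P\|^2-(2+\epsilon)\|P_x\|^2+\epsilon\|\psi_x\|^2-\|v_B\|_{H^1}^2
 -\nu\|\tilde w_x\|^2+O(\nu\|P\|\|\tilde w_x\|)
\]
to $\frac12d\mathcal N/dt$, where we used $|M|^4\le T$. We also have
$\|\psi_x\|^2=\|\tilde\psi\|^2+\|\tilde\psi_x\|^2$. Fix $\nu$ small, and
suppose for now that $S$ is below a sufficiently small constant $S_0$.
The contribution is then at most $-c\Delta+\epsilon\|\tilde\psi\|^2$.

The terms in braces are paired with $HU=((0,\psi),0)+\Theta$, where
$\|\Theta\|_{H^1}^2\lesssim\Delta$ because $(1+q^2)|M|^4=T$. Integration
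by parts gives
\begin{align*}
 (\Theta,GZ_x)&=(\Theta,(G-G_x)\tilde Z)-(\Theta_x,G\tilde Z),\\
 (\psi,G_{21}P_x+G_{22}\psi_x)&=-\tfrac12(\psi,\psi\,\partial_xG_{22})
   -(P,\psi\,\partial_xG_{21})-(P,G_{21}\psi_x).
\end{align*}
The last term is treated as in the first line, with $P$ in place of
$\Theta$. The term containing $1-m$ is $O(\Delta^{1/2}\|(1-m)U\|)$. The
errors $e_1,e_2$ contribute at most
$C\|1_BHU\|(\|1_BU\|+\|1_B\tilde U\|+\Delta^{1/2})$. Young's inequality
and the boundedness of $Y_x$ now give
\begin{equation}
 \frac{d\mathcal N}{dt}\le-c\|\tilde U_x\|^2+C\int_0^L
 \Bigl[V_0\bigl(|U|^2+|\tilde U|^2+|HU|^2\bigr)+V_1|\tilde U|^2\Bigr]dx,
 \label{growth}
\end{equation}
where $V_0=|Y_x|+(1-m)^2+1_B$ and $V_1=\epsilon+|Y|^2$. These potentials
are bounded, and Eqs.~(\ref{grad}) and (\ref{key}) show that
\begin{equation}
 \|V_0\|_2\lesssim S^2,\qquad\|V_1\|_6\lesssim S. \label{pot}
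\end{equation}

We pass from lengths to volumes by the trace method
\cite{Ruelle,Temam}. Let $\mathcal G$ be the Gram determinant of $N$
tangent vectors with respect to $\mathcal N$. Then $d\ln\mathcal G/dt$
is the sum of $d\mathcal N/dt$ over a basis of their span that is
$\mathcal N$-orthonormal at that instant. Let $U_1,\dots,U_N$ be the
corresponding fields. Since $H\ge1$, Bessel's inequality gives
\begin{equation}
 \sum_i|\Gamma1_IU_i(x)|^2\lesssim\frac1L\sum_{q\in I}|\Gamma(q)|^2
 \label{bessel}
\end{equation}
for $\Gamma=1,M,H$, where $1_I$ projects onto a symmetric set of wave
numbers $I\subset(2\pi/L)\mathbb Z$. Following Rumin \cite{Rumin}, write
$V=\int_0^Vd\tau$, and split $U_i$ into the modes with
$\vartheta(q)\le a\tau$ and the rest. For any even $\vartheta\ge0$ and
any $a>0$ this gives
\[
 \sum_i\int V|\Gamma U_i|^2dx\le
 \frac2a\sum_i(\Gamma U_i,\vartheta\Gamma U_i)
 +\frac CL\int dx\int_0^{V(x)}d\tau
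 \sum_{\vartheta(q)\le a\tau}|\Gamma(q)|^2 .
\]
For $V_0$ take $\vartheta=T$. The inner sum is then at most
$C_a(1+L\tau^{1/4})$. For $V_1$ take $\Gamma=M$ and $\vartheta=q^2$, for
which it is at most $C_aL\tau^{3/2}$. With $a$ a large constant, the
terms proportional to $1/a$ use up at most half of the dissipation in
Eq.~(\ref{growth}). Eq.~(\ref{bessel}) with $I=\{q^2<S\}$ also gives
\[
 \sum_i\|\partial_x\tilde U_i\|^2\ge
 T(\sqrt S)\bigl[cN-C(1+L\sqrt S)\bigr].
\]
Altogether,
\[
 \frac{d\ln\mathcal G}{dt}\le S^2\bigl[C(1+L\sqrt S)-cN\bigr]
 +C\int_0^L\bigl(V_0^{5/4}+V_0/L+V_1^{5/2}\bigr)dx .
\]
The right side does not depend on the tangent vectors, and equivalent
norms give the same exponents. Integrating in time and averaging with
Eq.~(\ref{pot}) proves Eq.~(\ref{R1}) for $S<S_0$. For $S\ge S_0$ we use
the ordinary norm. Then $(v,v_t)\le-\|v_x\|^2+C\|v\|^2$ gives
$\Lambda_N\le C(1+L)-N$, which is again of the form (\ref{R1}).

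To see that the dimension bound is optimal, consider a plane wave of
wave number $k$ with $k^2\le1/4$, averaged over its global phase. It has
$m=1-k^2$ and $0\le1-\rho\le k^2$. The equation for $Z$ has constant
coefficients, with $G_{21}=-G_{12}=2ks$. At $q=0$ its eigenvalues are
$0$ and $-2m$. The real part of the branch through zero is even in $q$,
and second-order perturbation theory gives the familiar growth rate
\[
 (\epsilon+2s^2k^2/m)\,q^2+O(q^4).
\]
All modes with $0<q^2\le c(\epsilon+k^2)$ are therefore unstable. Choose
the largest $k\in(2\pi/L)\mathbb Z$ with $k^2\le\min(\sigma,1/4)$. Then
$D\ge cL\sqrt S-C$. The neutral phase mode gives $D\ge1$, and hence
$D\gtrsim1+L\sqrt S$.

It remains to identify $S^{-1/2}$ with the correlation length. The
average of Eq.~(\ref{mass}) is
\begin{equation}
 \av{|u_x|^2}=\av{m(1-m)}\le2(1-\av\rho). \label{mean}
\end{equation}
Thus $\av\rho\le1$, which implies $\omega^2\le\mathcal C(0)\le\sigma^2$.
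Multiplying Eq.~(\ref{mass}) by $(m-1)_+$ and discarding terms of
favorable sign gives
\[
 \omega^2\le\av{(m-1)_+^2}\le-c_1\av{j_x(m-1)_+}=c_1\av{jm_x1_{m>1}} .
\]
Where $m>1$ we have $j=m(K-c_3y/s)$ and $m_x=2my/s$. The two forms of
the right side therefore yield
\begin{equation}
 \omega\lesssim\|Y_x\|_2+\|y\|_2,\qquad
 \omega^2\lesssim\sigma^{1/2}\|y\|_2 . \label{over}
\end{equation}
With Eq.~(\ref{key}), the first of these proves $\omega\lesssim S^2$.

Put $r=\|y\|_2/\sigma$. The second inequality in Eq.~(\ref{over}) says
that $\sigma\lesssim F^4r^2$. By Eq.~(\ref{E}),
$\|y_x\|_2^2\le\|y\|_2\|y_{xx}\|_2\lesssim\|y\|_2^2+\sigma^3$. The sum
rule (\ref{sum}) and the first inequality in Eq.~(\ref{over}) then give
$\epsilon\omega^2\lesssim\|y\|_2^2+\sigma^3$, so
$\epsilon\lesssim F^2(r^2+\sigma)\lesssim F^6r^2$. In the other
direction, Eqs.~(\ref{six})--(\ref{E}) give
$\|y\|_2^2\lesssim\epsilon\sigma^2+\sigma^3$. Hence
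\begin{equation}
 F^{-6}S\sigma^2\lesssim\|y\|_2^2\lesssim S\sigma^2,\qquad
 \|Y_{xx}\|_2^2+\|f\|_2^2\lesssim S\sigma^2. \label{ybound}
\end{equation}
Since $y=s\chi\rho_x/\rho$ and $|\rho_x|\le|u_x|\lesssim1$, we have both
$\|y\|_2^2\lesssim\av{\rho_x^2}$ and
$\|y\|_2^2=s^2\av{\rho_x^2}+O(\sigma^3)$. Dividing by $\mathcal C(0)$
completes the proof of Eq.~(\ref{R2}).

For the asymptotic formula we need one more balance. Multiplying
Eq.~(\ref{Yeq}) by $Y_{xx}$ gives
\[
 2\|y_x\|_2^2+(2+\epsilon)\|y_{xx}\|_2^2
 =\epsilon\|K_{xx}\|_2^2-\av{f\cdot Y_{xx}} .
\]
In the last average,
$\av{G_{22}K_xK_{xx}}=-\frac12\av{K_x^2\partial_xG_{22}}=O(\sigma^3)$.
By Eqs.~(\ref{grad}), (\ref{six}) and (\ref{E}), the other terms are
$O(\sigma^{3/2}(\|y_x\|_2+\|y_{xx}\|_2)+\sigma^6)$. With
Eq.~(\ref{ybound}) and $\sigma\lesssim FS^2$, it follows that
\begin{equation}
 \|y_x\|_2^2\lesssim S^2\sigma^2+\sigma^3\lesssim FS^2\sigma^2 .
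 \label{fourth}
\end{equation}

Now take a sequence of states as in Eq.~(\ref{R3}). The gap forces
$\sigma\lesssim F\epsilon^2$ eventually, so $S/\epsilon\to1$ and
Eq.~(\ref{sum}) becomes
\begin{equation}
 2s^2\av{\rho_x^2}=\epsilon\|K_x\|_2^2+o(\epsilon\sigma^2). \label{lim}
\end{equation}
Eq.~(\ref{Req}) can be written as
\[
 \gamma K_x+2R=-R_t+(2+\epsilon)y_x+Q_1+O((1-m)^2).
\]
The last three terms are $o(\sigma)$ in the norm $\|\cdot\|_2$. For
$y_x$ this is Eq.~(\ref{fourth}). For $Q_1$, interpolation between
Eqs.~(\ref{mean}) and (\ref{grad}) gives
$\|Q_1\|_2\lesssim(1-\av\rho)^{2/5}\sigma^{3/5}$. Multiply by
$\gamma K_x-2R$ and average. We have $\av{RR_t}=0$, and
$\av{R_tK_x}=\av{yK_t}=O(S\sigma^2)$ by Eq.~(\ref{ybound}). Since
$R=s(\rho-1)+O((\rho-1)^2)$, we obtain
\[
 \gamma^2\|K_x\|_2^2=4\|R\|_2^2+o(\sigma^2)
 =4s^2\mathcal C(0)+o(\sigma^2).
\]
Substitution in Eq.~(\ref{lim}), with $\mathcal C(0)\ge\sigma^2/F^2$,
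gives $\xi_\rho^{-2}=(1+o(1))\,2\epsilon/\gamma^2$. This is
Eq.~(\ref{R3}).

In conclusion, equal-time statistics of the amplitude bound the Lyapunov
dimension of every stationary state of Eq.~(\ref{cgl}), uniformly in the
system size and from the Newell line into defect turbulence. Up to
constants and powers of $F$, they also determine the largest dimension
compatible with the observed fluctuations. Defects enter the estimates
only through the probability that the amplitude is small. The
conclusions therefore do not depend on whether the defect density
vanishes on a sharp line or merely becomes very small.

Several questions are left open. We have not decided between those two
possibilities, nor computed the constants in Eq.~(\ref{main}). We have
not proved that the states seen in simulations have bounded $F$ or meet
the other hypotheses of Eq.~(\ref{R3}), although a histogram of $\rho$
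would test this. A lower bound on $D$ itself would need some assumption
of chaos, since a stable modulated wave has a finite $\xi_\rho$ and no
positive exponents. Finally, our argument is one-dimensional. In two
dimensions, where defects carry a measurable share of the dimension
\cite{Egolf98}, it would be interesting to learn what replaces
Eq.~(\ref{main}).

\begin{thebibliography}{99}
\bibitem{lyap-defn} We define $\Lambda_N$ as the limit, as $t\to\infty$,
of $t^{-1}$ times the state average of the logarithm of the largest
factor by which the linearized flow expands $N$-volumes in $L^2$. With
$\Lambda_0=0$ and linear interpolation between integers,
$D=\sup\{d\ge0:\Lambda_d\ge0\}$. For an ergodic state this is the
Kaplan-Yorke dimension.
\bibitem{xi-defn} This length is the Taylor microscale of $\rho$. It is
not the decay length of the tail of $\mathcal C$, which is infinite for
a periodic pattern however unstable. It does measure an actual loss of
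correlation. On the one hand,
$\mathcal C(x)\ge\mathcal C(0)(1-x^2/2\xi_\rho^2)$. On the other,
Parseval's identity gives
$\|R(\cdot+h)-R\|_2^2\ge h^2\|y\|_2^2-h^4\|y_x\|_2^2/12$, and $R$ is a
Lipschitz function of $\rho$. Taking $h^2=cF^{-7}/S$ in
Eqs.~(\ref{ybound}) and (\ref{fourth}) shows that
$\mathcal C(h)\le(1-cF^{-13})\,\mathcal C(0)$ at some $h\le\xi_\rho$.
Some factor such as $F$ is necessary in Eq.~(\ref{main}): a statistical
mixture of two plane waves of different amplitudes has $\xi_\rho=\infty$
and a dimension of order $L$.
\end{thebibliography}

\end{document}
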